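\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\lie}{\mathfrak g}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\psh}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rch}{rch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\title{Template estimation in quotient spaces: the size of the consistency bias for every template and every noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devilliers, Allassonnière, Trouvé and Pennec proved that the Fréchet mean in the quotient of a Hilbert space by an isometric action is an inconsistent estimator of the template whenever the quotient map folds the noise. We determine how large the bias is. It is never smaller than the length of one registration-and-averaging step started at the true template. In finite dimension, under two conditions on the tails of the noise, it is also at most a constant times this length, uniformly in the template and in the noise level. Counterexamples show that none of these three hypotheses can be dropped. For isotropic Gaussian noise we deduce an explicit formula for the bias, up to factors which depend only on the group. It holds for all compact linear groups, all templates and all noise levels.
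\end{abstract}

\tableofcontents

\section{Introduction}

Signals, images and shapes are often observed only up to an unknown transformation, such as a shift or a rotation. The usual way to estimate their common template is to register the observations and to average them. With infinitely many observations and exact optimisation, the output is a Fréchet mean in the space of orbits. Its distance to the orbit of the template is called the consistency bias.

The main theorem of Devilliers, Allassonnière, Trouvé and Pennec \cite[Theorem~4.1]{DATP} concerns a group of linear isometries of a Hilbert space. It states that the bias is non-zero if, with positive probability, the noisy template is closer to another point of the orbit than to the template. It leads to three questions.
\begin{enumerate}
\item Which lower bound on the bias does this folding of the noise imply?
\item Is there a matching upper bound, valid for all templates and all noise levels?
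\item Can the bias be read from the geometry of the orbit?
\end{enumerate}

The bias was observed by Allassonnière, Amit and Trouvé \cite{AAT}, and studied for shifted curves by Bigot and Charlier \cite{BC}. The general bounds of \cite{DATP} do not match. For a small noise level $\sigma$ the upper bound is $O(\sqrt\sigma)$, and the lower bound is quadratic in the amount of folding. The same article asks whether, for a finite group and Gaussian noise, the bias is $o(\sigma^k)$ for all $k$.

Sharp results are known in two limits, for a template which is held fixed. When $\sigma\to\infty$, the bias is $K\sigma+O(1)$ for an explicit $K$ \cite{DATP2}. When $\sigma\to0$, for Gaussian noise and a principal orbit, Miolane, Holmes and Pennec \cite{MHP} expressed the term of order $\sigma^2$ through the curvature of the orbit. The bias is also known exactly when the quotient has a congruent section, that is, when orbit representatives can be chosen so that all are registered with one another \cite[Section~2.1]{DATP2}. More recently, Serov, Balanov and Bendory \cite{SBB} proved an exponentially small upper bound for a related estimator, $k$-means in a well separated Gaussian mixture. Mixon, Needham and Willey \cite{MNW} showed by a three-point example that inconsistency can occur without any folding.

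We answer the three questions. Let $\beta$ be the distance between the template and the mean of the data registered to the template. In any Hilbert space, the bias is at least $\beta$ (Theorem~\ref{th:lower}). In finite dimension, for a large class of noises, it is at most $C\beta$, where $C$ depends neither on the template nor on the noise level (Theorem~\ref{th:upper}). Thus the formula of \cite{DATP2} for congruent sections remains true, up to a constant, for every group. For the noise $\mathcal N(0,s^2I)$, the bias is comparable to
\[
\frac{s^2}{s+\delta}+\frac{s^3}{s^2+\tau^2}\,e^{-\tau^2/(2s^2)},
\]
where $\delta$ and $\tau$ are two explicit lengths attached to the orbit of the template (Theorem~\ref{th:gauss}). The main difficulty is uniformity: a template may be close to having symmetries, at several different scales, and expansions at a fixed template then give no information.

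Section~\ref{sec:def} fixes the notation. Section~\ref{sec:hilbert} treats Hilbert spaces and arbitrary noises. Section~\ref{sec:finite} states the finite-dimensional results and gives the counterexamples which delimit them. The longer proofs are in the two appendices.

\section{Model, notations and definitions}\label{sec:def}

Let $M$ be a separable real Hilbert space with norm $|\cdot|$, and let $G$ be a non-trivial group of linear isometries of $M$. We write $[x]$ for the orbit of $x$, $G_x$ for its isotropy group, and $\Fix(K)$ for the subspace fixed by a subgroup $K$. The quotient (pseudo-)distance is $d_Q([x],[y])=\inf_g|gx-y|$. As in \cite{DATP}, one observes the orbit of
\[
X=t+\sigma\epsilon,\qquad \E\epsilon=0,\qquad \E|\epsilon|^2=1,
\]
where $t$ is the template and $\sigma>0$ the noise level. The variance in the quotient is
\[
F(m)=\E\, d_Q([X],[m])^2=\E|X|^2+|m|^2-2h(m),\qquad h(m)=\E\sup_{g\in G}\psh{gX}{m}.
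\]
If $m_\star$ minimises $F$, then $[m_\star]$ is a Fréchet mean, and the consistency bias is $\CB=d_Q([t],[m_\star])$. Minimisers exist in finite dimension. We do not assume uniqueness: \emph{every statement about $\CB$ holds for every Fréchet mean.}

\paragraph{The one-step bias.}
The function $h$ is convex, Lipschitz and positively homogeneous. Its subdifferential $\partial h(m)$ is therefore non-empty, and consists of the $\mu$ such that $\psh\mu\cdot\le h$ and $\psh\mu m=h(m)$. Writing $h'(t;u)$ for the directional derivative, we define
\[
\beta=\sup_{\mu\in\partial h(t)}|\mu-t|=\sup_{|u|=1}\big(h'(t;u)-\psh tu\big).
\]
Suppose that the orbits are compact. A \emph{registration} $Z(x,m)$ is a point of $[x]$ nearest to $m$, chosen measurably in $x$. Then $\E Z(X,m)\in\partial h(m)$. If the registration of $X$ to $t$ is almost surely unique, dominated convergence shows that there is no other subgradient at $t$, and
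\[
\beta=|\E Z(X,t)-t|=\tfrac12|\nabla F(t)|.
\]
This is the length of the first step of the max-max algorithm of \cite{AAT,DATP} started at $t$. It involves no minimisation of $F$.

\paragraph{Orbits in finite dimension.}
When $M=\R^n$ we take $G$ closed in $O(n)$, since passing to the closure does not change $d_Q$. Let $\lie$ be its Lie algebra. The tangent and normal spaces of $[x]$ at $x$ are $T_x=\lie x$ and $N_x=T_x^\perp$. The first-order condition for a registration is $Z(x,m)-m\in N_m$.

We call $x$ \emph{regular} if $G_x$ acts trivially on $N_x$, which means that its orbit is principal. Otherwise $x$ is \emph{singular}. We call $x$ \emph{degenerate} if its orbit does not have the maximal dimension. We use the following classical facts \cite{Bre}. There are finitely many conjugacy classes of isotropy groups. Those of regular points form a single class, and every isotropy group contains a member of this class. In particular, $x$ is singular exactly when $G_x$ strictly contains another isotropy group.

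The reach $\rch(x)$ of $[x]$ is the largest $r$ such that every point at distance less than $r$ from $[x]$ has a unique nearest point in $[x]$. Our two lengths are
\[
\tau(t)=\begin{cases}\rch(t)&\text{if $t$ is regular,}\\0&\text{if $t$ is singular,}\end{cases}
\qquad
\delta(t)=\dist(t,\{\text{degenerate points}\}).
\]
For a finite group, $\tau(t)=\frac12\min_{g\ne e}|gt-t|$ and $\delta(t)=\infty$. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\section{Bounds on the bias for any group and any noise}\label{sec:hilbert}

\begin{theorem}\label{th:lower}
For every template and every noise, $\inf F\le F(t)-\beta^2$, and
\begin{equation}\label{eq:chain}
\beta\ \le\ \sqrt{F(t)-F(m_\star)}\ \le\ \CB\ \le\ 2\sigma .
\end{equation}
If $t\notin\Fix(G)$, then
\begin{equation}\label{eq:fold}
\beta\ \ge\ \frac{\E\big(|X-t|^2-d_Q([X],[t])^2\big)}{2\dist(t,\Fix(G))}.
\end{equation}
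If $t\in\Fix(G)$, then $\CB=\beta$. The constant $2$ in \eqref{eq:chain} is optimal.
\end{theorem}

The hypothesis of \cite[Theorem~4.1]{DATP} says exactly that the right-hand side $\alpha$ of \eqref{eq:fold} is positive. The lower bounds of \cite[Theorem~4.2]{DATP} are at most $\min(\alpha,\alpha^2/(4|t|))$. The middle inequality of \eqref{eq:chain} is an instance of the reverse variance inequality of non-negatively curved spaces (see \cite{Ohta}).

\begin{proof}
For $\mu\in\partial h(m)$ and any $m'$,
\begin{equation}\label{eq:semi}
F(m')\le\E|X|^2+|m'|^2-2\psh\mu{m'}=F(m)+|m'-\mu|^2-|m-\mu|^2 .
\end{equation}
The choice $m=t$, $m'=\mu$ gives $\inf F\le F(t)-\beta^2$. The choice $m=m_\star$, $m'=\mu$ gives
\begin{equation}\label{eq:fix}
\partial h(m_\star)=\{m_\star\}.
\end{equation}
Then \eqref{eq:semi} gives $F(t)\le F(m_\star)+|t-m_\star|^2$, and this applies to every point of $[m_\star]$. By the triangle inequality, $\CB\le\sqrt{F(t)}+\sqrt{F(m_\star)}\le2\sigma$.

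Let $\mu\in\partial h(t)$. For $p\in\Fix(G)$ we have $h(\pm p)=\pm\psh tp$, so $\mu-t\perp\Fix(G)$. Moreover $\psh{\mu-t}t=h(t)-|t|^2=\frac12(\sigma^2-F(t))$. The Cauchy--Schwarz inequality now gives \eqref{eq:fold}.

If $t$ is fixed, then $h(t+w)=|t|^2+h(w)$ for all $w$. Hence $\partial h(t)=\partial h(0)$. This set contains $m_\star$ by \eqref{eq:fix}, so $\CB\le\beta$. The optimality of the constant $2$ is shown in Example~\ref{ex:two}.
\end{proof}

\section{Size of the bias in finite dimension}\label{sec:finite}

In the three results of this section, $M=\R^n$ and $G$ is any non-trivial closed subgroup of $O(n)$.

\subsection{A matching upper bound}

We use two conditions on the noise.
\begin{itemize}
\item[(N1)] Every open affine half-space contains $\epsilon$ with positive probability.
\item[(N2)] Outside some ball, the law of $\epsilon$ has a density bounded by $\vartheta(|y|)$, where $\vartheta$ is non-increasing and $\int^\infty r^{n+1}\vartheta(r)\,dr<\infty$.
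\end{itemize}
No symmetry is required. Both conditions hold for Gaussian laws with any invertible covariance, for their finite mixtures, and for multivariate Student laws with finite variance.

\begin{theorem}\label{th:upper}
Assume {\rm(N1)} and {\rm(N2)}. There is a constant $C$, depending only on $G$ and on the law of $\epsilon$, such that for all $t\in\R^n$ and all $\sigma>0$,
\[
\beta\ \le\ \CB\ \le\ \Big(1+\frac{C\sigma}{\sigma+\tau(t)}\Big)\,\beta .
\]
\end{theorem}

So the distance from the template to the global minimisers of the non-convex function $F$ is determined, up to a constant, by the slope of $F$ at the template. Moreover $\CB/\beta\to1$ as $\sigma/\tau(t)\to0$, uniformly in $t$, even when $\beta$ is exponentially small.

The proof is in Appendix~\ref{app:upper} and has two parts. When $\tau(t)=O(\sigma)$, the noise sees an approximate symmetry of the template, and this forces $\beta\ge c\sigma$. When $\tau(t)\gg\sigma$, we show that the averaged registration $\E Z(X,m)$ moves very little as $m$ leaves $t$ in a normal direction, although $Z(x,m)$ itself has jumps.

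\subsection{An explicit formula for Gaussian noise}

\begin{theorem}\label{th:gauss}
Let $X\sim\mathcal N(t,s^2I_n)$. For all $t\in\R^n$ and all $s>0$,
\[
\CB\ \asymp\ \frac{s^2}{s+\delta(t)}+\frac{s^3}{s^2+\tau(t)^2}\exp\Big(-\frac{\tau(t)^2}{2s^2}\Big).
\]
The constants depend only on $G\subset O(n)$. If $G$ is finite, the first term vanishes, and the constants depend only on the order of $G$, not on $n$.
\end{theorem}

The first term comes from the curvature of the orbit. The second comes from the observations which are registered to another sheet of the orbit. Part of the proof, given in Appendix~\ref{app:gauss}, is to show that these two effects cannot cancel.

\begin{example}[Procrustes analysis]
Let $O(d)$ act by left multiplication on $d\times k$ matrices, with $k\ge d\ge2$. Let $a\le b$ be the two smallest singular values of $t$. The degenerate matrices are those of rank at most $d-2$, so $\delta(t)=\sqrt{a^2+b^2}$. A matrix $x$ has a unique nearest point in $[t]$ when $xt^{T}$ is invertible, which is the case if $|x-t|<a$. There is a singular matrix at distance $a$ from $t$, so $\tau(t)=a$. Therefore
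\[
\CB\asymp \frac{s^2}{s+b}+\frac{s^3}{s^2+a^2}\,e^{-a^2/(2s^2)},
\]
and either term may dominate.
\end{example}

\subsection{Exact behaviour for a small noise}

For a fixed template the leading constants can be computed. Write $y=y_T+y_N$ along $T_t\oplus N_t$. Let $A_y$ be the unique element of $\lie$ which is orthogonal to the Lie algebra of $G_t$ (for the Frobenius product) and satisfies $A_yt=y_T$. Set
\begin{equation}\label{eq:q}
q(y)=\big(A_y(y_N+\tfrac12y_T)\big)_N .
\end{equation}
The second fundamental form of the orbit is $\mathrm{II}(At,At)=(A^2t)_N$, and its trace is the mean curvature vector $H(t)$. If $\xi$ is centred with identity covariance, then $\E q(\xi)=\frac12H(t)$.

\begin{proposition}\label{pr:small}
Fix $t$, and let the noise level tend to $0$.
\begin{enumerate}
\item If $t$ is singular, then for any noise
\[
\CB=\sigma\max_{u\in N_t,\,|u|=1}\E\max_{k\in G_t}\psh{\epsilon}{ku}+O(\sigma^2).
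\]
\item If $t$ is regular, then for any noise $\CB=\sigma^2|\E q(\epsilon)|+o(\sigma^2)$. The coefficient vanishes if and only if $\epsilon\in N_t$ almost surely.
\item If $G$ is finite, $t$ is regular and $X\sim\mathcal N(t,s^2I_n)$, then, with $\tau=\tau(t)$,
\[
\CB\sim\frac{s^3}{\sqrt{2\pi}\,\tau^3}\,e^{-\tau^2/(2s^2)}\,\Big|\sum_{g:\ |gt-t|=2\tau}(t-gt)\Big| ,
\]
and the sum is not zero.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:small}. For isotropic Gaussian noise, item~2 is the curvature term of \cite{MHP}. Items~1 and~3 answer the question in \cite[Table~1]{DATP}: for a finite group and isotropic Gaussian noise, the bias is $o(\sigma^k)$ for all $k$ if and only if the template is regular.

\subsection{Examples showing that the hypotheses are needed}

One would like $\CB\le C\beta$ to hold in the whole setting of Theorem~\ref{th:lower}, with a universal $C$. This fails as soon as any one hypothesis of Theorem~\ref{th:upper} is removed.

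\begin{example}[Without (N1)]\label{ex:two}
Let the $N$-th roots of unity act on $\Cx$, with $N\ge3$. Take $t=1$ and $X=1\pm i\tan\theta$ with equal probabilities, where $\frac\pi{2N}<\theta<\frac\pi N$. Then (N2) holds and $\sigma=\tan\theta$. Each value of $X$ is its own unique registration, so $\beta=0$.

The minimisers of $F$ are the midpoints of the closest pairs of points taken in the two orbits. Their arguments are odd multiples of $\pi/N$, so $\CB\ge\sin(\pi/N)$. Letting $\theta\downarrow\frac\pi{2N}$ and then $N\to\infty$, we get $\CB/\sigma\to2$. Thus inconsistency without folding, exhibited in \cite{MNW}, can be almost as large as any inconsistency.
\end{example}

\begin{example}[Without (N2)]
Take $N=4$. For each $j\ge1$, let $X-t$ take each of the values $\pm j,\pm ij$ with probability $p_j=c\exp(-3^j)$. Then (N1) holds and all moments are finite. Let $t=j+\eta$ with $0<\eta<1$. The atoms with $|X-t|\le j$ are their own unique registrations to all points near $t$. Hence $\beta\le2\E(|X|;|X-t|>j)=O(jp_j^3)$.

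Replace the atom $t+ij$ by the point $j-it$ of its orbit. The mean becomes $\mu=t-p_j\eta-ip_j(t+j)$, and $F(\mu)\le\E|X|^2-|\mu|^2$. Since $h(t)\le t^2+\beta t$, \eqref{eq:chain} gives, for $\eta$ small enough,
\[
\CB^2\ge F(t)-F(\mu)\ge|\mu|^2-t^2-2\beta t\ge3j^2p_j^2-O(j^2p_j^3).
\]
So $\CB/\beta\to\infty$ as $j\to\infty$.
\end{example}

\begin{example}[Infinite dimension, and dependence on the group]
Consider the translations of periodic signals with mean zero. On Fourier coefficients they act by $(x_j)_{j\ge1}\mapsto(e^{ij\theta}x_j)_{j\ge1}$. Orbits are compact, so $h$ is weakly sequentially continuous and Fréchet means exist. Take $t=e_1$, $\sigma\le1$ and $\epsilon_j=c_j\xi_j$, where the $\xi_j$ are independent standard Gaussian vectors of $\Cx=\R^2$.

The registration to $t$ rotates $X$ by an angle which depends only on $X_1$. Hence $\beta=\E|X_1|-1\le\sigma^2/2$. On the other hand, some $\theta$ within $\pi/N$ of $-\arg X_1$ makes $e^{iN\theta}X_N$ non-negative. So $h(t+ae_N)\ge\cos(\pi/N)\E|X_1|+a\E|X_N|$. With $a=\E|X_N|$, \eqref{eq:chain} gives
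\[
\CB^2\ge F(t)-F(t+ae_N)\ge\frac\pi2\sigma^2c_N^2-\frac{2\pi^2}{N^2}\qquad(N\ge2).
\]
Choose all $c_j>0$, with $c_{2^k}$ proportional to $1/k$ for $k\ge1$, and take $N=2^k\asymp\sigma^{-2}$. For this fixed template and this fixed Gaussian noise with full support, we get $\CB\ge c\sigma/\log(1/\sigma)$ as $\sigma\to0$. So $\CB/\beta\to\infty$. The $\sigma^2$ law of Proposition~\ref{pr:small} also fails, although the orbit is a round circle with trivial isotropy.

Now keep only the frequencies $1$ and $N\ge\sigma^{-2}$, with $c_1=c_N$. We obtain circle actions on $\R^4$, with isotropic Gaussian noise, for which $\CB/\beta\ge c/\sigma$ when $\sigma$ is small. So the constant of Theorem~\ref{th:upper} must depend on $G$.
\end{example}

\section{Conclusion and discussion}

One step of registration and averaging from the true template always gives a lower bound on the consistency bias. In finite dimension, under (N1) and (N2), it gives the right order. Table~\ref{tab} collects the results.

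\begin{table}[ht]
\centering
\caption{Size of the consistency bias. Each line holds for all templates and all noise levels.}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|}
\hline
Hilbert space, any noise & $\beta\le\CB\le2\sigma$\\\hline
$\R^n$, noise with (N1) and (N2) & $\beta\le\CB\le\big(1+\frac{C\sigma}{\sigma+\tau}\big)\beta$\\\hline
$\R^n$, noise $\mathcal N(0,s^2I_n)$ & $\CB\asymp\frac{s^2}{s+\delta}+\frac{s^3}{s^2+\tau^2}e^{-\tau^2/(2s^2)}$\\\hline
\end{tabular}
\end{table}

The constants in the last two lines come from compactness arguments and are not explicit. It would be useful to know how they grow for the cyclic shifts of $\R^N$. We have not treated curved top spaces or non-isometric actions.

\appendix

\section{Uniform geometry of the orbits}

Here $G\subset O(n)$ is closed. Constants depend only on $G$, except in arguments about a sequence, where they may depend on the sequence.

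\subsection{Moving to a point with more symmetries}

We equip $\lie$ with the Frobenius norm $\|\cdot\|$, and write $\lie_x$ for the Lie algebra of $G_x$. Let $d_G$ be the minimum of $1$ and the associated bi-invariant Riemannian distance, so that $d_G=1$ between different components. Note that $|gx-kx|\le2d_G(g,k)|x|$. With $\inf\emptyset=\infty$, define
\[
\ell(x)=\inf_{g\notin G_x}\frac{|gx-x|}{d_G(g,G_x)},\qquad
\lambda(x)=\inf_{A\in\lie_x^\perp\setminus\{0\}}\frac{|Ax|}{\|A\|}.
\]
The number $\lambda(x)$ is the least non-zero singular value of $A\mapsto Ax$. Hence
\begin{equation}\label{eq:lip}
\lambda(x)\le\lambda(p)+|x-p|\qquad\text{whenever }\dim T_x=\dim T_p.
\end{equation}
Let $P_x$ be the orthogonal projection on $N_x$. Federer's formula for the reach \cite[Theorem~4.18]{Fed}, applied to an orbit, reads
\begin{equation}\label{eq:fed}
\rch(x)=\inf_{g\notin G_x}\frac{|gx-x|^2}{2|P_x(gx-x)|}.
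\end{equation}

\begin{lemma}\label{le:exp}
We have $0<\ell(x)\le\lambda(x)$ and $\rch(x)\ge\ell(x)/4$. If $|gx-x|<\ell(x)$, then
\[
g=e^Ak,\qquad k\in G_x,\quad A\in\lie_x^\perp,\quad\|A\|<1,\quad|Ax|\le2|gx-x|.
\]
\end{lemma}

\begin{proof}
Suppose that $d_G(g,G_x)<1$, which is the case if $|gx-x|<\ell(x)$. A shortest geodesic from $G_x$ to $g$ is perpendicular to $G_x$. So $g=e^Ak$ with $k\in G_x$, $A\in\lie_x^\perp$ and $\|A\|=d_G(g,G_x)$. As $A$ is skew-symmetric of norm less than $1$, we have $|e^Ax-x|\ge|Ax|/2$. This gives the decomposition. Together with the compactness of $\{g:d_G(g,G_x)=1\}$, it gives $\ell(x)>0$. Taking $g=e^{\theta A}$ with $\theta\to0$ gives $\ell(x)\le\lambda(x)$.

For $g=e^Ak$ as above,
\begin{equation}\label{eq:sheet}
|P_x(gx-x)|\le\tfrac12|A^2x|\le\frac{|Ax|^2}{2\lambda(x)}\le\frac{2|gx-x|^2}{\lambda(x)}.
\end{equation}
So the ratio in \eqref{eq:fed} is at least $\lambda(x)/4$. For the other $g$ it is at least $|gx-x|/2\ge\ell(x)/2$.
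\end{proof}

The next lemma says that a point which nearly has an additional symmetry is near a point which has one. Its proof is an induction on isotropy groups, in the spirit of the analysis of quotients near their singular strata in \cite{LT}.

\begin{lemma}\label{le:key}
For every $x\notin\Fix(G)$ there is a point $p$ with $G_p\supsetneq G_x$ and $|x-p|\le C\ell(x)$. Consequently $\rch(x)\asymp\ell(x)$, and every $t$ lies within $C\tau(t)$ of a singular point.
\end{lemma}

\begin{proof}
By induction on the dimension and on the number of components, we may assume the first claim for all proper closed subgroups $K$ of $G$. We write $\ell_K$ for the corresponding function.

The claim is invariant under the action of $G$, under dilations, and under adding a fixed vector. So we may take $x$ in the unit sphere of $\Fix(G)^\perp$. This sphere is covered by finitely many tubes around orbits. It is therefore enough to fix $x_0$ in the sphere and to treat $x=x_0+v$ with $v\in N_{x_0}$ and $|v|\le\rch(x_0)/2$, with constants depending on $x_0$. Let $K=G_{x_0}\ne G$. By \eqref{eq:fed},
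\[
\psh{gx-x}{gx_0-x_0}=|gx_0-x_0|^2-\psh v{g^{-1}x_0-x_0}-\psh v{gx_0-x_0}\ge\tfrac12|gx_0-x_0|^2 .
\]
Thus $|gx_0-x_0|\le2|gx-x|$, and in particular $G_x=K_x$.

Given $g$, let $k\in K$ be nearest to $g$. Then $d_G(g,k)\le2|gx-x|/\ell(x_0)$, and hence $|kx-x|\le C|gx-x|$. Since $d_G\le d_K$ on $K$,
\[
d_G(g,G_x)\le d_G(g,k)+d_K(k,K_x)\le C|gx-x|\big(1+1/\ell_K(x)\big).
\]
So $\min(1,\ell_K(x))\le C\ell(x)$. If $\ell_K(x)\ge1$, take $p=0$. Otherwise the induction hypothesis gives $p$ with $G_p\supset K_p\supsetneq K_x=G_x$ and $|x-p|\le C\ell_K(x)\le C\ell(x)$.

The point $p$ is singular. If $|x-p|<\rch(x)$, then $G_p$ would fix the point of $[x]$ nearest to $p$, and so would lie in a conjugate of $G_x$. This is impossible for compact Lie groups with $G_p\supsetneq G_x$. Hence $\rch(x)\le C\ell(x)$, and Lemma~\ref{le:exp} gives the remaining claims.
\end{proof}

\begin{lemma}\label{le:select}
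Let $t_j,q_j\in\R^n$ and $r_j>0$ satisfy $|t_j-q_j|=O(r_j)$. Along a subsequence, we can write $t_j=p_j+v_j$ with
\[
|v_j|=O(r_j),\qquad v_j\in N_{p_j}\cap\Fix(G_{p_j})^\perp,\qquad\ell(p_j)/r_j\to\infty,
\]
where $G_{p_j}$ contains a conjugate of $G_{q_j}$. In particular $p_j$ is singular if $q_j$ is.
\end{lemma}

\begin{proof}
Consider all subsequences, and all choices of points $p_j$ along them, such that $|t_j-p_j|=O(r_j)$, $G_{p_j}$ contains a conjugate of $G_{q_j}$, and $\dim\Fix(G_{p_j})$ is constant. Make a choice for which this dimension is minimal.

Replace $p_j$ by a point nearest to $t_j$ in the closed set $S_j=G\cdot\Fix(G_{p_j})$. The new isotropy group contains a conjugate of the old one. By minimality, for large $j$ these two groups have the same fixed subspace. So $S_j$ contains both the orbit of the new point $p_j$ and the new subspace $\Fix(G_{p_j})$. This gives the two orthogonality relations.

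If $\ell(p_j)/r_j$ were bounded along a further subsequence, Lemma~\ref{le:key} would give points $p_j'$ with $|p'_j-p_j|=O(r_j)$ and $G_{p'_j}\supsetneq G_{p_j}$. Then $\Fix(G_{p'_j})$ would be a subspace of $\Fix(G_{p_j})$ not containing $p_j$, which contradicts minimality.
\end{proof}

\subsection{Expansion of the registration}

\begin{lemma}\label{le:reg}
{\rm(a)} Let $v\in N_p$, $y\in\R^n$ and $R=|y|+|v|<\ell(p)/2$. There is $k\in G_p$ such that
\begin{gather*}
Z(p+y,p+v)=p+kP_py+O(R^2/\lambda(p)),\\
|kP_py-v|\le\min_{k'\in G_p}|k'P_py-v|+O(R^2/\lambda(p)).
\end{gather*}
The first estimate holds for all $R$ if $\lambda(p)$ is replaced by $\ell(p)$.

{\rm(b)} If $t$ is regular and $|y|<\ell(t)/2$, then, with $q$ as in \eqref{eq:q},
\[
Z(t+y,t)=t+P_ty-q(y)+O(|y|^3/\lambda(t)^2).
\]
\end{lemma}

\begin{proof}
(a) Put $\lambda=\lambda(p)$, and write the registration as $g(p+y)=p+v+z$. Then $|z|\le R$, so $|gp-p|\le2R$. By Lemma~\ref{le:exp}, $g=e^Ak$ with $|Ap|\le4R$ and $\|A\|\le4R/\lambda$. Therefore
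\[
z=ky-v+Ap+O(R^2/\lambda),\qquad P_pz=kP_py-v+O(R^2/\lambda).
\]
Since $z\in N_{p+v}$, every $B\in\lie_p^\perp$ satisfies $|\psh z{Bp}|=|\psh z{Bv}|\le R^2|Bp|/\lambda$. So $|z-P_pz|\le R^2/\lambda$, which proves the first estimate.

Given $k'\in G_p$, choose $A'\in\lie_p^\perp$ with $A'p=-k'(y-P_py)$. Then $e^{A'}k'(p+y)=p+k'P_py+O(R^2/\lambda)$. This point is not nearer to $p+v$ than the registration, which proves the second estimate. If $R\ge\ell(p)/2$, the error in the first estimate is $O(R)=O(R^2/\ell(p))$ for any $k$.

(b) Put $\lambda=\lambda(t)$. Write $t+y=g(t+z)$, where $t+z$ is the registration. Then $z\in N_t$, $|z|\le|y|$ and $|gt-t|\le2|y|$. Lemma~\ref{le:exp} gives $g=e^Ak$, and $kz=z$ because $t$ is regular. With $a=At$, we have $|a|\le4|y|$ and
\[
y=z+a+Az+\tfrac12Aa+O(|y|^3/\lambda^2).
\]
Thus $z=y_N+O(|y|^2/\lambda)$, $a=y_T+O(|y|^2/\lambda)$ and $A=A_y+O(|y|^2/\lambda^2)$. Substitute these in the two quadratic terms and project on $N_t$.
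\end{proof}

\subsection{Size of the mean curvature}

\begin{lemma}\label{le:curv}
If $\dim G>0$, then $1/|H(t)|\asymp\lambda(t)\asymp\delta(t)$ for all regular $t$.
\end{lemma}

\begin{proof}
Choose $A_i\in\lie_t^\perp$ such that the vectors $a_i=A_it$ form an orthonormal basis of $T_t$. Then $H(t)=\sum_iP_tA_ia_i$, so $|H(t)|\le n/\lambda(t)$. If $x$ is degenerate, a dimension count gives a non-zero $A\in\lie_x\cap\lie_t^\perp$, and $|At|\le\|A\|\,|t-x|$. So $\lambda(t)\le\delta(t)$.

It remains to show that any sequence of regular points has a subsequence along which $\delta(t)=O(\lambda(t))$ and $1/|H(t)|=O(\lambda(t))$. We omit the index. Lemma~\ref{le:select}, with $q=t$ and $r=\lambda(t)$, gives $t=p+v$ with $|v|=O(\lambda(t))$ and $\lambda(p)/\lambda(t)\to\infty$. By \eqref{eq:lip}, eventually $\dim T_p<\dim T_t$. So $\delta(t)\le|v|=O(\lambda(t))$.

Let $a=At$ be a unit vector, and split $A=A'+A''$ along $\lie_p\oplus\lie_p^\perp$. Then $a=A''p+A'v+A''v$, where $A''p\in T_p$, $A'v\in N_p$ and $|A''v|\le|A''p|\,|v|/\lambda(p)$. Hence $|A''p|\le2$ eventually, and $Av=P_pa+o(1)$. Moreover $\psh v{At}=0$ for all $A$, so $v\in N_t$. It follows that
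\[
-\psh{H(t)}v=\sum_i\psh{a_i}{A_iv}=\sum_i|P_pa_i|^2+o(1)\ge\dim(T_t\cap N_p)+o(1)\ge1+o(1).
\]
So $1/|H(t)|\le2|v|=O(\lambda(t))$.
\end{proof}

\section{Proofs of the results in finite dimension}

Multiplying $t$ and $\sigma$ by a common positive factor multiplies $\CB$, $\beta$, $\tau$ and $\delta$ by this factor. We use this to normalise the noise level.

\subsection{Proof of Theorem~\ref{th:upper}: the matching upper bound}\label{app:upper}

\begin{lemma}\label{le:near}
Assume {\rm(N1)} and $\sigma=1$. For every $\tau_0$ there is $c>0$ such that $\beta\ge c$ whenever $\tau(t)\le\tau_0$.
\end{lemma}

\begin{proof}
We first prove an inequality which holds for any noise. Let $t=p+\theta u$, where $\theta\ge0$ and $u\in N_p$ is a unit vector. By convexity, $h'(t;u)\ge h'(p;u)$. For every $k\in G_p$, the point $k^{-1}Z(X,p)$ is also a registration of $X$ to $p$. Therefore
\[
h'(p;u)\ge\psh pu+\E\max_{k\in G_p}\psh{Z(X,p)-p}{ku}.
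\]
We have $\beta\ge h'(t;u)-\psh tu$ and $t=\E X$. Lemma~\ref{le:reg}(a), with $v=0$, then gives
\begin{equation}\label{eq:slice}
\beta\ge\E\max_{k\in G_p}\psh{X-p}{ku-u}-C\,\frac{\E|X-p|^2}{\ell(p)} .
\end{equation}

Suppose now that $\beta\to0$ along a sequence of templates with $\tau(t)\le\tau_0$. Apply Lemma~\ref{le:key}, and then Lemma~\ref{le:select} with $r=1$. Along a subsequence, $t=p+v$, where $p$ is singular, $\ell(p)\to\infty$, and $v\in N_p\cap\Fix(G_p)^\perp$ is bounded. This subspace is non-zero, since $G_p$ acts non-trivially on $N_p$. So we can write $v=|v|u$ with $u$ a unit vector in it, even if $v=0$.

The average of $ku$ over $k\in G_p$ is zero. Hence some $a=ku-u$ satisfies $\sqrt2\le|a|\le2$. By \eqref{eq:slice},
\[
\beta\ge\E\psh{v+\epsilon}a_+-o(1).
\]
The expectation is a continuous function of $(v,a)$, which is positive by (N1), and $(v,a)$ stays in a compact set. This is a contradiction.
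\end{proof}

\begin{lemma}\label{le:stab}
Let $t$ be regular, $\ell=\ell(t)$, $R>0$, and $w\in N_t$ with $|w|\le2\min(R,\ell)$. Set $\Delta(x)=|Z(x,t+w)-Z(x,t)|$. There are constants $c_1,C>0$, depending only on $G$, such that:
\begin{itemize}
\item[\rm(a)] if $|x-t|\le R\le c_1\ell$, then $\Delta(x)\le CR|w|/\ell$;
\item[\rm(b)] in all cases, $\int_{|x-t|\le R}\Delta(x)\,dx\le C(1+R/\ell)^2R^n|w|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w\ne0$, $m=t+w$ and $|x-t|\le R$. Write
\[
z=Z(x,t)=g^{-1}x,\qquad z'=Z(x,m)=g'^{-1}x,\qquad\gamma=g'^{-1}g .
\]
Then $z'=\gamma z$, $|z-t|\le R$ and $|z'-m|\le3R$. Put $D=|gt-g't|=|\gamma t-t|$. We have $D\le|t-z|+|z'-t|\le6R$. Since $z-t\in N_t$, the group $G_t$ fixes $z$.

(a) For $c_1$ small, Lemma~\ref{le:exp} gives $z'=e^Az$, where $a=At$ satisfies $|a|\le12R$ and $\|A\|\le|a|/\ell$. So $z'-z=a+O(|a|R/\ell)$, and we may assume that $|z'-z-a|\le|a|/2$. On the other hand, $m-z\in N_t$ and $z'-m\in N_m$. Hence
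\[
\tfrac12|a|^2\le\psh{z'-z}{At}=\psh{z'-m}{At}=-\psh{z'-m}{Aw}\le3R|a||w|/\ell .
\]
Thus $\Delta(x)\le\frac32|a|\le9R|w|/\ell$.

(b) Put $L=1+2R/\ell$ and $\eta=L|w|\le6R$. As $G_t$ fixes $z-t$,
\[
\Delta(x)=|\gamma z-z|\le D+2R\,d_G(\gamma,G_t)\le LD .
\]
The optimality of $z'$ gives $\psh{z'-z}{t+w}\ge0$. Therefore
\begin{equation}\label{eq:almost}
\psh x{gt-g't}=\psh{z-z'}t\le\psh{z'-z}w\le\eta D .
\end{equation}
Consider the convex function
\[
f(x)=\max_{k\in G}\psh x{kt-t}=\tfrac12\big(|x-t|^2-d_Q([x],[t])^2\big),\qquad0\le f(x)\le\tfrac12|x-t|^2 .
\]
At our point $x$ the maximum is attained at $k=g$. Testing $k=g$ and $k=g'$ at $x+u$, and using \eqref{eq:almost}, we get
\[
f(x+u)-f(x)-\psh u{gt-t}\ge\big(\psh u{g't-gt}-\eta D\big)_+ .
\]
Take $u=4\eta U$, with $U$ uniform in the unit ball. This gives $\E f(x+4\eta U)-f(x)\ge c\eta D$. The left-hand side is non-negative on all of $\R^n$, by convexity.

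Let $\chi\ge0$ be a smooth function, equal to $1$ on $B(t,R)$, supported in $B(t,2R)$, with second derivatives $O(R^{-2})$. Then
\[
c\eta\int_{B(t,R)}\frac{\Delta(x)}L\,dx\le\int f(x)\big(\E\chi(x-4\eta U)-\chi(x)\big)\,dx\le C\eta^2R^n .
\]
Indeed, the bracket is $O(\eta^2/R^2)$ and vanishes outside $B(t,26R)$, and $f=O(R^2)$ on that ball. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Take $\sigma=1$. Suppose first that $\tau=\tau(t)\ge\tau_0$, where $\tau_0$ is a large constant. Then $t$ is regular and $\ell=\ell(t)\asymp\tau$. Choose $m_\star=t+w$ nearest to $t$ in its orbit, so that $w\in N_t$ and $|w|=\CB\le2$. Put $b=\E Z(X,t)-t$. By \eqref{eq:fix}, $w=\E Z(X,m_\star)-t$, so $|w-b|\le\E\Delta(X)$.

On $\{|\epsilon|\le c_1\ell\}$ we use Lemma~\ref{le:stab}(a), with $R=\max(1,|\epsilon|)$. On each shell $R/2<|\epsilon|\le R$, with $R=2^ic_1\ell$ and $i\ge1$, we use Lemma~\ref{le:stab}(b) and (N2). We obtain
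\[
|w-b|\le\frac{C|w|}\ell+\frac{C|w|}{\ell^2}\sum_RR^{n+2}\vartheta(R/2)\le\frac{C|w|}\tau ,
\]
because the sum is at most $C\int_{c_1\ell/2}^\infty r^{n+1}\vartheta(r)\,dr$. For $\tau_0$ large enough this gives, with Theorem~\ref{th:lower},
\begin{equation}\label{eq:b}
|b|\le\beta\le\CB\le(1+C/\tau)|b| .
\end{equation}
If $\tau\le\tau_0$, Lemma~\ref{le:near} gives $c\le\beta\le\CB\le2$. The two cases together prove the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gauss}: Gaussian noise}\label{app:gauss}

Take $s=1$, and let $\xi$ be a standard Gaussian vector. Put $\psi(d)=\E(\xi_1-d)_+$. As $d\to\infty$, we have $\psi(d)\sim e^{-d^2/2}/(\sqrt{2\pi}\,d^2)$. We begin with a computation for finite groups, in which the leading terms cancel.

\begin{lemma}\label{le:finite}
Let $\Gamma$ be a non-trivial finite group of linear isometries of a Euclidean space of dimension at most $n$, and let $Z_\Gamma$ denote registration for $\Gamma$. Let $d_\gamma=|\gamma v-v|/2$, and assume that $\tau'=\min_{\gamma\ne e}d_\gamma\ge1$. Then
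\[
\E Z_\Gamma(v+\xi,v)-v=V+O(|\Gamma|e^{-0.6\tau'^2}),\qquad V=\sum_{\gamma\ne e}\frac{\psi(d_\gamma)}{d_\gamma}(v-\gamma v),
\]
and $2\tau'\psi(\tau')/|v|\le|V|\le2|\Gamma|\psi(\tau')$.
\end{lemma}

\begin{proof}
Write $x=v+\xi$ and $\gamma v-v=2d_\gamma u_\gamma$. The event that $x$ is closer to $\gamma v$ than to $v$ is $E_\gamma=\{\psh\xi{u_\gamma}>d_\gamma\}$. If at most one of these events occurs, then almost surely
\[
Z_\Gamma(x,v)-x=\sum_{\gamma\ne e}(\gamma^{-1}x-x)\mathbf 1_{E_\gamma}.
\]
In every case, both sides have norm at most $2|\Gamma||\xi|$.

Suppose that $E_\gamma$ and $E_{\gamma'}$ both occur, with $\gamma\ne\gamma'$. Put $a=\gamma v-v$, $a'=\gamma'v-v$ and $S=|a|^2+|a'|^2\ge8\tau'^2$. Then $\psh\xi{a+a'}\ge S/2$ and $|a+a'|^2=2S-|a-a'|^2\le2S-4\tau'^2$. Hence
\[
|\xi|^2\ge\frac{S^2}{8S-16\tau'^2}\ge\frac43\tau'^2 .
\]
So the overlaps contribute only to the error term.

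Next, $\E(x;E_\gamma)=\mathbb P(E_\gamma)\frac{v+\gamma v}2+\psi(d_\gamma)u_\gamma$. Therefore
\[
\E(\gamma^{-1}x-x;E_\gamma)=\mathbb P(E_\gamma)\frac{\gamma^{-1}v-\gamma v}2+\psi(d_\gamma)\frac{2v-\gamma v-\gamma^{-1}v}{2d_\gamma}.
\]
Since $d_\gamma=d_{\gamma^{-1}}$, the first terms sum to zero and the second terms sum to $V$. The upper bound on $|V|$ is immediate. The lower bound follows from $\psh Vv=\sum_{\gamma\ne e}2d_\gamma\psi(d_\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
While $\tau=\tau(t)$ stays bounded, both sides are of order $1$, by Lemma~\ref{le:near} and Theorem~\ref{th:lower}. Consider then any sequence of templates with $\tau\to\infty$. Put
\[
\lambda=\lambda(t)\ge c\tau,\qquad z(y)=Z(t+y,t)-t,\qquad b=\E z(\xi),
\]
and note that $|z(y)|\le|y|$. By \eqref{eq:b} and Lemma~\ref{le:curv}, it suffices to prove that, along some subsequence,
\begin{equation}\label{eq:goal}
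|b|\asymp1/\lambda+\psi(\tau).
\end{equation}
If $G$ is finite, then $\lambda=\infty$, $H=0$, and all the terms below which contain $1/\lambda$ are zero.

\emph{Step 1: the central part.} Choose $c_0\in(0,\frac12)$ such that $c_0\tau<\ell(t)/2$. By Lemma~\ref{le:reg}(b), the symmetry of $\xi$, and the bound $|q(y)|\le|y|^2/\lambda$,
\begin{equation}\label{eq:centre}
\E(z(\xi);|\xi|\le c_0\tau)=-\tfrac12H(t)+o(1/\lambda).
\end{equation}
Apply Lemma~\ref{le:key}, and then Lemma~\ref{le:select} with $r=\tau$. Along a subsequence, $t=p+v$ with $p$ singular, $v\in N_p$, $|v|=O(\tau)$ and $\ell(p)/\tau\to\infty$.

Suppose that $p$ is degenerate along a subsequence. Then $\lambda\le\delta(t)=O(\tau)$. Both $\psi(\tau)$ and the contribution of $\{|\xi|>c_0\tau\}$ to $b$ are then $o(1/\lambda)$, and \eqref{eq:goal} follows from \eqref{eq:centre} and Lemma~\ref{le:curv}. So we assume from now on that $\dim T_p=\dim T_t$. By \eqref{eq:lip}, $\lambda(p)=\lambda+O(\tau)$, and so $\lambda/\tau\to\infty$.

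\emph{Step 2: the finite group at $p$.} Choose $A_i\in\lie_p^\perp$ such that the $A_ip$ form an orthonormal basis of $T_p$. Then $\|A_i\|=O(1/\lambda)$, and the vectors $A_it=A_ip+O(\tau/\lambda)$ form a basis of $T_t$. For $x=p$ and for $x=t$ we have $H(x)=\sum_{i,j}c_{ij}(x)P_xA_iA_jx$, where $(c_{ij}(x))$ is the inverse Gram matrix of the $A_ix$. Hence
\begin{equation}\label{eq:pert}
P_t=P_p+O(\tau/\lambda),\qquad H(t)=H(p)+O(\tau/\lambda^2).
\end{equation}
Since $v\in N_p$ and $|v|<\rch(p)$, the unique point of $[p]$ nearest to $t$ is $p$. So $G_t\subset G_p$, and these groups have the same dimension. By \eqref{eq:pert}, the $G_t$-equivariant map $P_t:N_p\to N_t$ is an isomorphism. So $G_t$ acts trivially on $N_p$. It is the whole kernel of the action of $G_p$ on $N_p$, since an element of this kernel fixes $t$.

Thus $\Gamma=G_p/G_t$ is a finite group acting on $N_p$, in which $v$ has trivial isotropy. It is non-trivial because $p$ is singular. Its order is bounded, because there are finitely many classes of isotropy groups.

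Let $\tau'=\frac12\min_{\gamma\ne e}|\gamma v-v|$, so that $\tau'\le|v|=O(\tau)$. We claim that
\begin{equation}\label{eq:tau}
\tau'=\tau+O(\tau^2/\lambda).
\end{equation}
For a minimising $\gamma$ we have $\gamma t-t\in N_p$. So \eqref{eq:fed} and \eqref{eq:pert} give $\tau\le\tau'(1+O(\tau/\lambda))$. Conversely, the ratio in \eqref{eq:fed} is at least $|gt-t|/2$, so we need only consider $g$ with $|gt-t|\le2\tau'$. Then $|gp-p|=O(\tau)$, and Lemma~\ref{le:exp} at $p$ gives $g=e^Ak$ with $A\in\lie_p^\perp=\lie_t^\perp$ and $|Ap|=O(\tau)$. If $k\in G_t$, the ratio is at least $\lambda/4\ge\tau'$, by \eqref{eq:sheet}. Otherwise
\[
gt-t=(kv-v)+Ap+O(\tau^2/\lambda).
\]
The first two terms are orthogonal, so $|gt-t|\ge2\tau'-O(\tau^2/\lambda)$. This proves \eqref{eq:tau}. In particular $\tau'\sim\tau$. As $\psi'$ is exponentially small near $\tau$, we also get $\psi(\tau')=\psi(\tau)+o(1/\lambda)$.

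\emph{Step 3: the outer part.} Let $z_0(y)=Z_\Gamma(v+P_py,v)-v$, so that $|z_0(y)|\le|y|$. On $\{|y|\le c_0\tau\}$ we have $z_0(y)=P_py$, whose Gaussian integral is zero. On $\{|y|>2\tau\}$ the Gaussian integrals of $z$ and $z_0$ are $o(\psi(\tau))$.

On the remaining shell, apply Lemma~\ref{le:reg}(a) with $v+y$ in place of $y$. With $x=v+P_py$, it gives $z(y)=\gamma x-v+O(\tau^2/\lambda)$, where $\gamma\in\Gamma$ minimises $|x-\gamma^{-1}v|$ up to $O(\tau^2/\lambda)$. These distances are $O(\tau)$, and the points of $\Gamma v$ are at least $2\tau'$ apart. So $\gamma$ is the unique exact minimiser, unless $x$ lies within $O(\tau^2/\lambda)$ of the bisector of two points of $\Gamma v$. These exceptional $y$ fill a volume $O(\tau^{n+1}/\lambda)$ of the shell.

The Gaussian density on the shell is at most $e^{-c_0^2\tau^2/2}$. So the Gaussian integral of $|z-z_0|$ over the shell is $O(\tau^{n+2}e^{-c_0^2\tau^2/2}/\lambda)=o(1/\lambda)$.

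\emph{Step 4: there is no cancellation.} By Step~3, \eqref{eq:centre}, \eqref{eq:pert} and Lemma~\ref{le:finite},
\[
b=-\tfrac12H(p)+V+o\big(1/\lambda+\psi(\tau)\big).
\]
The vector $H(p)$ is fixed by $G_p$. The vector $V$ is a combination of the $v-\gamma v$, which are orthogonal to $\Fix(G_p)$. So $H(p)\perp V$. Finally, $|H(p)|\asymp1/\lambda$ by \eqref{eq:pert} and Lemma~\ref{le:curv}, and $|V|\asymp\psi(\tau')$ because $|v|=O(\tau')$. This proves \eqref{eq:goal}.

\emph{Step 5: the constants for finite groups.} Let $G$ be finite. Let $W$ be the span of the orbits of $t$, of $m_\star$, and of one point with trivial isotropy. Then $G$ acts faithfully on $W$, and $\dim W\le3|G|$. On $W$, the function $F$ differs by a constant from the variance of the problem projected on $W$. So $m_\star$ is a minimiser for that problem, with the same $\CB$ and the same $\tau(t)$. For a given order $|G|$ there are finitely many such actions, up to isometry. The constants can therefore be chosen to depend on $|G|$ only.
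\end{proof}

\subsection{Proof of Proposition~\ref{pr:small}: small noise}\label{app:small}

Here constants may depend on $t$. As before, write $m_\star=t+w$ with $w\in N_t$ and $|w|=\CB\le2\sigma$. Recall that $w=\E Z(X,m_\star)-t$, and put $b=\E Z(X,t)-t$.

\emph{Item 1.} The lower bound is \eqref{eq:slice} with $p=t$. For the upper bound, assume that $w\ne0$ and let $u=w/|w|$. Lemma~\ref{le:reg}(a), with $p=t$ and $v=w$, gives
\[
|w|=\E\psh{Z(X,m_\star)-t}u\le\sigma\,\E\max_{k\in G_t}\psh\epsilon{ku}+O(\sigma^2).
\]

\emph{Item 2.} The function $Z(t+y,t)-t-P_ty+q(y)$ is $O(|y|^3)$ near $0$, by Lemma~\ref{le:reg}(b), and it is $O(|y|^2)$ everywhere. By dominated convergence, $b=-\sigma^2\E q(\epsilon)+o(\sigma^2)$.

Let $R=\sigma\max(1,|\epsilon|)$. When $R\le c_1\ell(t)$, Lemma~\ref{le:stab}(a) gives $\Delta(X)\le CR|w|$. Otherwise we use $\Delta(X)\le6R$, together with $\E(R;R>c_1\ell(t))=o(\sigma^2)$. Thus $|w-b|\le C\sigma|w|+o(\sigma^2)$, which gives the expansion. The last claim holds because $\psh{q(y)}t=-\frac12|y_T|^2$, and because $q$ vanishes on $N_t$.

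\emph{Item 3.} Apply \eqref{eq:b} and Lemma~\ref{le:finite}, with $\Gamma=G$ and $v=t/s$. As $s\to0$, the terms with $|gt-t|>2\tau$ are negligible. The sum of the others is not zero, since each of them has a positive scalar product with $t$. The equivalent of $\psi$ gives the result. \qed

\end{document}
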